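\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbM}{\mathbb M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}

\begin{document}

\title[Matrix coefficients and the total reduction property]{Matrix coefficients and representations of operator algebras with the total reduction property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of two theorems of Clou\^atre and Marcoux on operator algebras with the total reduction property: such an algebra is similar to a $C^*$-algebra if it is weak-${}^*$ closed in a product of matrix algebras, and its bounded representations into such products are completely bounded. Both results come from one estimate for matrix coefficients. The estimate makes no use of finite dimensionality, so it shows that every bounded representation of an operator algebra with the total reduction property is completely bounded. This applies in particular to amenable operator algebras, and answers the question raised by those authors.
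\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

We write $B(\cH)$ for the bounded operators on a complex Hilbert space $\cH$. An \emph{operator algebra} is a norm-closed subalgebra $\cA$ of some $B(\cH)$, and a \emph{representation} of $\cA$ is a bounded homomorphism into the operators on a Hilbert space. We make no assumption concerning units or adjoints.

In 1955, R.V.~Kadison \cite{Kad} asked whether each representation of a $C^*$-algebra is similar to a ${}^*$-representation. U.~Haagerup \cite{Haa} proved that this is so when the representation is cyclic or completely bounded, and a solution of the full problem is given in the recent preprint \cite{OAI}. The second of Haagerup's results leads to a problem that does not mention the involution.

\bigskip

\noindent\textbf{The generalised similarity problem.} For which operator algebras are all representations completely bounded?

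\bigskip

These algebras are said to have the \emph{SP property}. By a theorem of G.~Pisier \cite{Pis}, the disc algebra is not among them. Natural candidates are the amenable operator algebras and, more generally, the algebras with the \emph{total reduction property} of J.A.~Gifford \cite{Gif}, which requires that in every representation each closed invariant subspace have an invariant complement. Gifford showed that for $C^*$-algebras this property is equivalent to the SP property. Moreover, an algebra with the total reduction property is similar to a $C^*$-algebra if it consists of compact operators \cite{Gif} or is abelian \cite{MP}. One cannot always pass to a $C^*$-algebra in this way, as Y.~Choi, I.~Farah and N.~Ozawa \cite{CFO} have constructed an amenable operator algebra that is not isomorphic to any $C^*$-algebra. Against this background, R.~Clou\^atre and L.W.~Marcoux \cite{CM} posed the following.

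\bigskip

\noindent\textbf{Question.} Does the total reduction property imply the SP property?

\bigskip

They obtained a positive answer when the algebra is weak-${}^*$ closed in a product of matrix algebras, and also for those representations that take values in such a product \cite[Theorems 1.1 and 1.2]{CM}. A further case, covering the example of \cite{CFO}, is treated in \cite{CM2}. The proofs in \cite{CM} rest on Haagerup's theorems and on a good deal of Gifford's theory: approximate identities, central idempotents for weak-${}^*$ closed ideals, the similarity theorem for $C^*$-algebras, and a quantitative form of the theorem on algebras of compact operators.

Our purpose is to prove both theorems directly. None of the results just mentioned is used. The tools are the Hahn--Banach theorem, the polar decomposition and GNS construction for functionals, Schur's lemma, the Krein--\v Smulian theorem and Haar measure.

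The paper is arranged as follows. Section~\ref{secPr} fixes notation and proves two known lemmas. Section~\ref{secComp} contains the one estimate on which everything depends. It gives the following at once (see Corollary~\ref{corSP}). Here $\kappa_\cA$ is the projection constant of $\cA$, defined in Section~\ref{secPr}.

\begin{thm}\label{thmA}
Let $\cA$ be an operator algebra with the total reduction property. Then, every representation $\theta$ of $\cA$ is completely bounded, and
\[
\|\theta\|_{cb}\leq 4\,\kappa_\cA\big(\max\{1,\|\theta\|\}\big)^2.
\]
\end{thm}

When the range of $\theta$ lies in a product of matrix algebras, the complete boundedness is \cite[Theorem 1.2]{CM}. The general statement answers the Question, and to our knowledge it is new even for amenable algebras. In Section~\ref{secRFD}, the scalar case of the same estimate yields \cite[Theorem 1.1]{CM} (see Corollary~\ref{corProd}).

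\begin{thm}\label{thmB}
Let $(k(\lambda))_\lambda$ be any family of positive integers. Every weak-${}^*$ closed subalgebra of $\prod_\lambda \bbM_{k(\lambda)}$ with the total reduction property is similar to a $C^*$-algebra and has the SP property.
\end{thm}

The closest antecedent of our estimate is in \cite[Section 2.4]{Gif}. Starting from a representation of a $C^*$-algebra that is already similar to a ${}^*$-representation, Gifford projects onto the graph of a rescaled similarity and thereby improves the similarity. A graph is also used in \cite[Lemma 4.3]{CM}. We borrow this idea of self-improvement, but we apply it to a single matrix coefficient. The gain is that no similarity is needed to get started: the Hahn--Banach theorem always realises the coefficient in a completely contractive representation, and the two realisations generate an invariant subspace that does the work of the graph.

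\section{Preliminaries and background material}\label{secPr}

\subsection{Matrix norms and linear functionals}

Inner products are linear in the first variable. If $\cA\subset B(\cH)$, then $\bbM_n(\cA)$ is normed by its action on $\cH^{(n)}=\cH\oplus\cdots\oplus\cH$. For a linear map $\theta$ on $\cA$ we put $\theta^{(n)}([a_{ij}])=[\theta(a_{ij})]$, and $\theta$ is \emph{completely bounded} when $\|\theta\|_{cb}=\sup_n\|\theta^{(n)}\|$ is finite. We need the following standard description of functionals.

\begin{lem}\label{lemGNS}
Let $\phi$ be a bounded linear functional on a subspace of $\bbM_n(B(\cK))$. Then, there are a ${}^*$-representation $\rho:B(\cK)\to B(\cL)$ and vectors $x,y\in \cL^{(n)}$ of norm at most $\|\phi\|^{1/2}$ such that
\[
\phi(s)=\ip{\rho^{(n)}(s)x}{y}
\]
for every $s$ in that subspace.
\end{lem}

\begin{proof}
Extend $\phi$ to $\bbM_n(B(\cK))$ without increasing its norm. The polar decomposition of functionals \cite[Theorem III.4.2]{Tak} gives $\phi(s)=\psi(sv)$, where $\psi$ is a positive functional with $\|\psi\|=\|\phi\|$ and $v$ is a partial isometry in the bidual. Let $\Pi$ be the GNS representation of $\psi$, extended normally to the bidual, and let $y$ be its cyclic vector. With $x=\Pi(v)y$ we have $\phi(s)=\ip{\Pi(s)x}{y}$ and $\|x\|\leq\|y\|=\|\phi\|^{1/2}$. Finally, the matrix units identify any unital ${}^*$-representation of $\bbM_n(B(\cK))$ with $\rho^{(n)}$ for some ${}^*$-representation $\rho$ of $B(\cK)$.
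\end{proof}

\subsection{The total reduction property}

Let $\theta:\cA\to B(\cH)$ be a representation and let $M\subset\cH$ be a closed invariant subspace. A \emph{module projection} onto $M$ is a bounded idempotent with range $M$ that commutes with $\theta(\cA)$. The algebra $\cA$ has the \emph{total reduction property} if a module projection exists for every choice of $\theta$ and $M$. Amenable operator algebras have this property \cite[Proposition 2.3.2]{Gif}.

The projections can be chosen with uniformly bounded norms. This is \cite[Proposition 2.2.13]{Gif}, and we include the short argument.

\begin{lem}\label{lemkappa}
Let $\cA$ have the total reduction property and let $t\geq 0$. Then, there is a constant $\kappa$ such that, in any representation of norm at most $t$, each closed invariant subspace is the range of a module projection of norm at most $\kappa$.
\end{lem}

\begin{proof}
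If not, then for each $m\geq 1$ there are a representation $\theta_m$ of norm at most $t$ and a closed invariant subspace $M_m$ onto which all module projections have norm greater than $m$. Take a module projection $E$ onto $\bigoplus_m M_m$ for the representation $\bigoplus_m\theta_m$. The $m$-th diagonal block of $E$ commutes with $\theta_m(\cA)$, takes values in $M_m$ and fixes $M_m$ pointwise. It is thus a module projection onto $M_m$, so that $\|E\|>m$ for every $m$. This is impossible.
\end{proof}

We write $\kappa_\cA(t)$ for the least such constant. The infimum is attained, since the module projections onto a given subspace form a closed set in the weak operator topology.

\section{A comparison principle for representations}\label{secComp}

The next result says that if one representation is dominated by another with some constant, however large, then it is dominated at all matrix levels with a constant that depends only on the algebra and on the norms of the two representations.

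\begin{thm}\label{thmComp}
Let $\cA$ be an operator algebra with the total reduction property, and let $\theta:\cA\to B(\cH)$ and $\pi:\cA\to B(\cK)$ be representations of norm at most $t$. Assume that there is a constant $C$ with $\|\theta(a)\|\leq C\|\pi(a)\|$ for all $a\in\cA$. Then,
\[
\|\theta^{(n)}(A)\|\leq 4\kappa_\cA(t)^2\,\|\pi^{(n)}(A)\|
\]
for all $n\geq 1$ and all $A\in\bbM_n(\cA)$.
\end{thm}

\begin{proof}
Put $\kappa=\kappa_\cA(t)$. Fix $n$ and unit vectors $\xi=(\xi_j)$ and $\eta=(\eta_i)$ in $\cH^{(n)}$, and let
\[
f(A)=\ip{\theta^{(n)}(A)\xi}{\eta}=\sum_{i,j}\ip{\theta(a_{ij})\xi_j}{\eta_i},\quad A=[a_{ij}]\in\bbM_n(\cA).
\]
Since $|f(A)|\leq n^2C\|\pi^{(n)}(A)\|$, the functional $\pi^{(n)}(A)\mapsto f(A)$ is well defined and has finite norm $c$. We must show that $c\leq 4\kappa^2$.

Apply Lemma~\ref{lemGNS} to this functional and put $\sigma=\rho\circ\pi:\cA\to B(\cL)$. Then $\|\sigma\|\leq t$ and $\|\sigma^{(n)}(A)\|\leq\|\pi^{(n)}(A)\|$, and there are vectors $x=(x_j)$ and $y=(y_i)$ in $\cL^{(n)}$, of norm at most $\sqrt c$, with $f(A)=\ip{\sigma^{(n)}(A)x}{y}$. Taking matrices with a single non-zero entry, we find that $\ip{\theta(a)\xi_j}{\eta_i}=\ip{\sigma(a)x_j}{y_i}$ for all $a,i,j$. Hence, the subspace
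\[
M=\overline{\operatorname{span}}\,\{\theta(a)\xi_j\oplus\sigma(a)x_j: a\in\cA,\ 1\leq j\leq n\}\subset\cH\oplus\cL
\]
satisfies
\begin{equation}\label{eqM}
\ip{h}{\eta_i}=\ip{l}{y_i}\quad\text{for all } h\oplus l\in M \text{ and all } i.
\end{equation}
This subspace is invariant for $\theta\oplus\sigma$, so it is the range of a module projection
\[
E=\begin{bmatrix}E_{11}&E_{12}\\ E_{21}&E_{22}\end{bmatrix},\qquad \|E\|\leq\kappa.
\]
As $E$ fixes the vectors that span $M$, we have
\[
\theta(a)\xi_j=E_{11}\theta(a)\xi_j+E_{12}\sigma(a)x_j.
\]
Next, $E_{21}\theta(a)=\sigma(a)E_{21}$, so \eqref{eqM} applied to the vector $E(\theta(a)\xi_j\oplus 0)\in M$ gives
\[
\ip{E_{11}\theta(a)\xi_j}{\eta_i}=\ip{\sigma(a)E_{21}\xi_j}{y_i}.
\]
Together, these two identities yield
\[
\ip{\theta(a)\xi_j}{\eta_i}=\ip{\sigma(a)E_{21}\xi_j}{y_i}+\ip{\sigma(a)x_j}{E_{12}^*\eta_i}.
\]
Put $a=a_{ij}$ and sum over $i$ and $j$. We obtain
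\[
f(A)=\ip{\sigma^{(n)}(A)\xi'}{y}+\ip{\sigma^{(n)}(A)x}{\eta'},
\]
where $\xi'=(E_{21}\xi_j)$ and $\eta'=(E_{12}^*\eta_i)$ have norm at most $\kappa$. Therefore
\[
|f(A)|\leq 2\kappa\sqrt c\,\|\pi^{(n)}(A)\|,\quad A\in\bbM_n(\cA).
\]
This says that $c\leq 2\kappa\sqrt c$. Since $c$ is finite, $c\leq 4\kappa^2$.
\end{proof}

Every representation is dominated by the identity representation, and so Theorem~\ref{thmA} follows.

\begin{cor}\label{corSP}
If $\cA$ has the total reduction property and $\theta$ is a representation of $\cA$, then $\|\theta\|_{cb}\leq 4\kappa_\cA(\max\{1,\|\theta\|\})^2$. In particular, amenable operator algebras have the SP property.
\end{cor}

\begin{proof}
Use Theorem~\ref{thmComp} with $\pi(a)=a$, $C=\|\theta\|$ and $t=\max\{1,\|\theta\|\}$.
\end{proof}

\section{Weak-${}^*$ closed subalgebras of products of matrix algebras}\label{secRFD}

To prove Theorem~\ref{thmB}, we compare the algebra with the direct sum of its irreducible subrepresentations, each similarity class being taken once. Here \emph{irreducible} means that there is no non-trivial invariant subspace. We first identify the weak-${}^*$ closure of the range of such a sum. The proof is von Neumann's double commutant argument, which was adapted to algebras with a reduction property in \cite[Chapter 3]{Gif}.

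\begin{lem}\label{lemDense}
Let $\cA$ have the total reduction property. Let $\pi_\omega:\cA\to B(V_\omega)$, $\omega\in\Omega$, be non-zero, contractive, irreducible representations on finite-dimensional spaces, no two of which are similar. Then, the range of $\pi=\bigoplus_\omega\pi_\omega$ is weak-${}^*$ dense in $\cN=\prod_\omega B(V_\omega)$.
\end{lem}

\begin{proof}
Let $\cN$ act on the orthogonal sum of countably infinitely many copies of each $V_\omega$, so that every weak-${}^*$ continuous functional on $\cN$ has the form $b\mapsto\ip{bx}{y}$. Suppose that such a functional vanishes on $\pi(\cA)$. Then $y$ is orthogonal to $M=\overline{\pi(\cA)x}$. Let $E$ be a module projection onto $M$.

By Schur's lemma, the block of $E$ from a copy of $V_\omega$ to a copy of $V_{\omega'}$ is a scalar if $\omega=\omega'$ and is zero otherwise. Hence $E$ commutes with $\cN$. Moreover, $\pi(a)(x-Ex)=(I-E)\pi(a)x=0$ for all $a\in\cA$. A non-zero irreducible representation annihilates no non-zero vector, so $x=Ex$. Thus $bx=Ebx\in M$ for every $b\in\cN$, and the functional is zero.
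\end{proof}

It costs nothing to prove the main result of this section for all triangular algebras, and so to recover \cite[Corollary 4.7]{CM} as well.

\begin{thm}\label{thmSim}
Let $\cA\subset B(\cH)$ be a weak-${}^*$ closed algebra with the total reduction property. Assume that the union of its finite-dimensional invariant subspaces is dense in $\cH$. Then, the von Neumann algebra generated by $\cA$ and $I$ contains an invertible operator $X$ such that $X\cA X^{-1}$ is a $C^*$-algebra and
\[
\max\{\|X\|,\|X^{-1}\|\}\leq 1+8\kappa_\cA(1)^2.
\]
\end{thm}

\begin{proof}
We may assume that $\cA\neq\{0\}$. Put $\kappa=\kappa_\cA(1)$, and let $\cF$ be the set of finite-dimensional invariant subspaces. Among the non-zero irreducible representations $a\mapsto a|_V$ with $V\in\cF$, choose one, say $\pi_\omega:\cA\to B(V_\omega)$, from each similarity class. Define $\pi$ and $\cN$ as in Lemma~\ref{lemDense}.

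We claim that $\pi$ is an isomorphism of $\cA$ onto $\cN$. Let $F\in\cF$. Invariant subspaces of $F$ have invariant complements in $F$, so by induction on the dimension $F$ is an algebraic direct sum of minimal invariant subspaces. Hence, there are indices $\omega_1,\ldots,\omega_m$, not necessarily distinct, and an invertible linear map $S_F$ such that
\begin{equation}\label{eqF}
a|_F=S_F\big(\pi_{\omega_1}(a)\oplus\cdots\oplus\pi_{\omega_m}(a)\oplus 0\big)S_F^{-1},\quad a\in\cA,
\end{equation}
where the zero summand may be absent. In particular, $\|a|_F\|\leq\|S_F\|\|S_F^{-1}\|\|\pi(a)\|$. Both $a\mapsto a|_F$ and $\pi$ are contractive, so Theorem~\ref{thmComp} replaces the constant by $4\kappa^2$. Taking the supremum over $F\in\cF$, we find
\begin{equation}\label{eqBelow}
\|a\|\leq 4\kappa^2\|\pi(a)\|,\quad a\in\cA.
\end{equation}
Each $\pi_\omega$ is weak-${}^*$ continuous, so $\pi$ maps the closed balls of $\cA$ onto weak-${}^*$ compact sets. By \eqref{eqBelow}, the intersection of $\pi(\cA)$ with the closed unit ball of $\cN$ lies in one of these sets, and is therefore weak-${}^*$ closed. The Krein--\v Smulian theorem shows that $\pi(\cA)$ is weak-${}^*$ closed, whence $\pi(\cA)=\cN$ by Lemma~\ref{lemDense}. This proves the claim.

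It remains to apply the classical unitarisation by averaging (see \cite{Dix}). The unitary group $G$ of $\cN$ is the product of the unitary groups of the spaces $V_\omega$, so it is compact in the product topology. Put
\[
g(u)=I+\pi^{-1}(u-1),\quad u\in G.
\]
Then $g(1)=I$ and $g(uv)=g(u)g(v)$, and by \eqref{eqBelow} we have $\|g(u)\|\leq r$, where $r=1+8\kappa^2$. By \eqref{eqF},
\[
g(u)|_F=S_F(u_{\omega_1}\oplus\cdots\oplus u_{\omega_m}\oplus I)S_F^{-1}
\]
depends continuously on $u$ for each $F\in\cF$. Being bounded, $g$ is thus strongly continuous. Using normalised Haar measure and a weak integral, define
\[
X=\left(\int_G g(u)^*g(u)\,du\right)^{1/2}.
\]
This operator lies in the von Neumann algebra generated by $\cA$ and $I$. Since
\[
\|X\xi\|^2=\int_G\|g(u)\xi\|^2\,du,\quad \xi\in\cH,
\]
we have $r^{-1}I\leq X\leq rI$, and $\|Xg(u)\xi\|=\|X\xi\|$ by invariance of the measure. Hence $Xg(u)X^{-1}$ is unitary, and so
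\[
\big(X\pi^{-1}(u-1)X^{-1}\big)^*=X\pi^{-1}(u^*-1)X^{-1},\quad u\in G.
\]
The elements $u-1$ span $\cN$, because $G$ spans $\cN$ and contains $-1$. We conclude that the closed algebra $X\cA X^{-1}$ is self-adjoint.
\end{proof}

We can now deduce Theorem~\ref{thmB}, with a similarity that belongs to the given product.

\begin{cor}\label{corProd}
Let $\cA\subset\prod_\lambda\bbM_{k(\lambda)}$ be a weak-${}^*$ closed subalgebra with the total reduction property. Then, $X\cA X^{-1}$ is a $C^*$-algebra for some invertible $X\in\prod_\lambda\bbM_{k(\lambda)}$, and $\cA$ has the SP property.
\end{cor}

\begin{proof}
The product is a von Neumann algebra on $\bigoplus_\lambda\bbC^{k(\lambda)}$. The sums of finitely many of these summands are invariant for $\cA$ and have dense union, so Theorem~\ref{thmSim} applies. The SP property follows from Corollary~\ref{corSP}.
\end{proof}

Finally, we comment on the hypotheses. Weak-${}^*$ closedness was used only to show that $\pi$ has weak-${}^*$ closed range. It cannot be dropped from the similarity statement, since the algebra of \cite{CFO} lies in a product of copies of $\bbM_2$. Likewise, \cite[Example 5.7]{CM} shows that the total reduction property cannot be dropped from Theorem~\ref{thmA}, even for representations with values in a product of matrix algebras.

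\begin{thebibliography}{99}

\bibitem{CFO}
Y.~Choi, I.~Farah and N.~Ozawa, \emph{A nonseparable amenable operator algebra which is not isomorphic to a $C^*$-algebra}, Forum Math. Sigma \textbf{2} (2014), e2.

\bibitem{CM}
R.~Clou\^atre and L.W.~Marcoux, \emph{Residual finite dimensionality and representations of amenable operator algebras}, J. Math. Anal. Appl. (2019), doi:10.1016/j.jmaa.2018.11.079. Numbering refers to arXiv:1612.01050.

\bibitem{CM2}
R.~Clou\^atre and L.W.~Marcoux, \emph{Compact ideals and rigidity of representations for amenable operator algebras}, arXiv:1612.01052.

\bibitem{Dix}
J.~Dixmier, \emph{Les moyennes invariantes dans les semi-groupes et leurs applications}, Acta Sci. Math. (Szeged) \textbf{12} (1950), 213--227.

\bibitem{Gif}
J.A.~Gifford, \emph{Operator algebras with a reduction property}, PhD thesis, Australian National University, 1997, arXiv:1311.3822. See also J. Aust. Math. Soc. \textbf{80} (2006), 297--315. Numbering refers to the thesis.

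\bibitem{Haa}
U.~Haagerup, \emph{Solution of the similarity problem for cyclic representations of $C^*$-algebras}, Ann. of Math. (2) \textbf{118} (1983), 215--240.

\bibitem{Kad}
R.V.~Kadison, \emph{On the orthogonalization of operator representations}, Amer. J. Math. \textbf{77} (1955), 600--620.

\bibitem{MP}
L.W.~Marcoux and A.I.~Popov, \emph{Abelian, amenable operator algebras are similar to $C^*$-algebras}, Duke Math. J. \textbf{165} (2016), 2391--2406.

\bibitem{OAI}
OpenAI, \emph{Kadison's similarity theorem through uniform derivation estimates}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Pis}
G.~Pisier, \emph{A polynomially bounded operator on Hilbert space which is not similar to a contraction}, J. Amer. Math. Soc. \textbf{10} (1997), 351--369.

\bibitem{Tak}
M.~Takesaki, \emph{Theory of operator algebras I}, Springer-Verlag, New York, 1979.

\end{thebibliography}

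\end{document}
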